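\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gh}{\widehat{G}^{*}}

\begin{document}

\begin{center}
{\bf \Large Automorphisms of the Triangulation Complex\\[0.05in] of the Punctured Solenoid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the automorphism group of the triangulation complex of the punctured solenoid. Every automorphism is the product of a baseleaf preserving mapping class and an element of the profinite completion of $PGL(2,\mathbb{Z})$, and this completion is the full stabilizer of the Farey tessellation. Consequently the extended baseleaf preserving mapping class group is a dense subgroup of uncountable index. This answers a question of Bonnot, Penner and \v{S}ari\'c in the negative. We obtain the same automorphism group for the poset of arc systems on the solenoid.
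\end{abstract}

\section{Introduction}

Throughout, $G = PSL(2,\mathbb{Z})$ and $G^* = PGL(2,\mathbb{Z})$ act on the hyperbolic plane $\HH$, and $\widehat{G}$ and $\Gh$ are their profinite completions. The {\it punctured solenoid} is $S = (\HH \times \widehat{G})/G$, where $g(z,t) = (gz, tg^{-1})$. Its {\it baseleaf} is the image of $\HH \times \{1\}$. Let $\Gamma^*$ be the group of homeomorphisms of the circle $\partial\HH$ which conjugate some finite index subgroup of $G$ onto a finite index subgroup of $G$, and let $\Gamma$ be its orientation preserving subgroup. By Penner-\v{S}ari\'c \cite{PS}, $\Gamma$ is the {\it baseleaf preserving mapping class group} of $S$, and $\Gamma^*$ is called the {\it extended} group.

The {\it triangulation complex} $\X$ of Bonnot-Penner-\v{S}ari\'c \cite{BPS} is a $2$-complex. Its vertices are the ideal triangulations of $\HH$ with rational vertices which are invariant under a finite index subgroup of $G$, and its edges are equivariant flips. The full definition is recalled in Section 2. The Farey tessellation $T_0$ is a vertex, and $\Gamma^*$ acts on $\X$. We give $\Aut(\X)$ the topology of pointwise convergence on vertices. We also consider the poset $\A$, ordered by inclusion, of all sets of disjoint geodesics with rational ends which are invariant under a finite index subgroup of $G$. It plays the role of the arc complex of $S$.

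Our results are the following.

\begin{theorem}\label{main1}
The group $\Gh$ acts faithfully on $\X$ and is the stabilizer of $T_0$ in $\Aut(\X)$. Every automorphism of $\X$ has the form $h\gamma$ with $h \in \Gamma$ and $\gamma \in \Gh$.
\end{theorem}

\begin{theorem}\label{main2}
$\Aut(\X)$ is an uncountable, totally disconnected, locally compact group, and the countable group $\Gamma^*$ is a dense subgroup of it. In particular, $\Aut(\X)$ is isomorphic neither to $\Gamma^*$ nor to $\Gamma$.
\end{theorem}

\begin{theorem}\label{main3}
Restriction to the maximal elements of $\A$ gives an isomorphism $\Aut(\A) \cong \Aut(\X)$.
\end{theorem}

For a surface of finite type, the automorphisms of the curve complex come from homeomorphisms, apart from a few small cases. This is due to Ivanov \cite{Iv}, Korkmaz \cite{K} and Luo \cite{L}. The corresponding theorem for the arc complex was proved by Irmak-McCarthy \cite{IM}, and for the graph of ideal triangulations by Korkmaz-Papadopoulos \cite{KP}. Aramayona-Koberda-Parlier studied injective maps between such graphs in \cite{AKP}. Beyond finite type, Fossas-Nguyen \cite{FN} realized Thompson's group $T$ as the orientation preserving automorphism group of a complex built from flips of the Farey tessellation.

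The universal hyperbolic solenoid was introduced by Sullivan \cite{Su}, and Odden \cite{O} described its baseleaf preserving mapping class group in terms of virtual automorphisms of a surface group. Penner-\v{S}ari\'c developed the punctured case in \cite{PS}. Bonnot-Penner-\v{S}ari\'c \cite{BPS} constructed $\X$, showed that it is connected and simply connected, and derived a presentation of $\Gamma$. They asked whether $\Aut(\X)$ is isomorphic to the (extended) baseleaf preserving group. Papadopoulos later posed the general problem of rigidity for spaces on which the mapping class group of a solenoid acts \cite[Problem 4.11]{P}. Mapping class groups of more general solenoids were recently studied by Hurder-Lukina \cite{HL}. We know of no earlier computation of $\Aut(\X)$.

The extra automorphisms in Theorem \ref{main1} come from the classical action of $\widehat{G}$ on $S$ by translations across the leaves. Most of the work is in showing that there are no others. For this we use the scheme of \cite{Iv} and \cite{IM}: recognize the triangles of one triangulation and the way they are glued, and then pass to all triangulations by flips. That scheme needs a map on arcs, and $\X$ does not record individual arcs. We replace them by the points of a Cantor set, which we recover from the $2$-cells of $\X$ with many sides. The proof uses the $2$-cells, and we make no claim about automorphisms of the $1$-skeleton alone.

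\section{Mapping Class Groups and the Triangulation Complex}

In this section we define $\X$ and construct the action of $\Gh$. The classification of automorphisms is carried out in Section 3.

An {\it arc} is a geodesic of $\HH$ with both ends in $\mathbb{Q} \cup \{\infty\}$. A set of arcs is {\it periodic} if it is invariant under a finite index subgroup of $G$. A {\it tessellation} is the lift to $\HH$ of an ideal triangulation of $\HH/K$, for some torsion free subgroup $K$ of finite index in $G$. We regard it as a periodic set of arcs. These are the TLC tessellations of \cite{PS} and \cite{BPS}.

The group $\Gamma^*$ permutes arcs, periodic sets and tessellations. It is countable, since each of its elements is determined by an isomorphism between two finite index subgroups of $G$. The stabilizers of $T_0$ in $\Gamma$ and $\Gamma^*$ are $G$ and $G^*$. We will use the fact that $\Gamma$ acts transitively on tessellations, by the characteristic maps of \cite{PS} and \cite{BPS}. Thus the stabilizer $G_T$ in $\Gamma$ of a tessellation $T$ is conjugate to $G$ and commensurable with $G$. A subgroup $K$ is {\it admissible for} $T$ if it is torsion free and of finite index in $G_T$. Such a $K$ acts freely on the arcs of $T$ with finitely many orbits, and each orbit is periodic.

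Two distinct arcs of $T$ are {\it adjacent} if they are sides of one triangle of $T$. The two triangles containing an arc $e$ form the {\it quadrilateral of} $e$. A periodic set $D \subseteq T$ is {\it sparse in} $T$ if no two of its arcs are adjacent. In that case we replace each arc of $D$ by the other diagonal of its quadrilateral, and denote the resulting tessellation by $T[D]$. Note that $D = T \setminus T[D]$.

The vertices of $\X$ are the tessellations. An edge joins $T$ to $T[A]$ whenever $A$ is a sparse orbit of a group $K$ admissible for $T$. This relation is symmetric, because $K$ is also admissible for $T[A]$. One $2$-cell is attached along each cycle of the following three kinds, where $K$ is admissible for $T$.

\medskip
{\it Square.} Let $B$ and $C$ be distinct $K$-orbits with $B \cup C$ sparse. The cycle is $T$, $T[B]$, $T[B \cup C]$, $T[C]$.

{\it Pentagon.} Let $\Pi$ be an ideal pentagon formed by three triangles of $T$, whose $K$-translates have disjoint interiors. The cycle consists of the five tessellations obtained by triangulating $\Pi$ in the five possible ways and extending $K$-equivariantly.

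{\it Coset cell.} Let $A$ be a sparse $K$-orbit, let $K' \leq K$ have finite index $k \geq 2$, and let $A_1, \dots, A_k$ be the $K'$-orbits in $A$, in any order. The cycle is
$$T,\ T[A_1],\ T[A_1 \cup A_2],\ \dots,\ T[A].$$
The edge from $T[A]$ back to $T$ is called {\it long}, and the other $k$ edges are {\it short}.
\medskip

An automorphism of $\X$ is a permutation of the vertices which preserves the set of edges and the set of $2$-cells. It is not assumed to preserve the kind of a cell. We will only need the existence of squares and pentagons for subgroups of sufficiently large index, so imposing a lower bound on the index of $K$ in those two definitions does not affect our results.

If an edge $\varepsilon$ joins $T$ to $T[A]$, where $A$ is an orbit of the admissible group $K$, we define its {\it weight} to be $w(\varepsilon) = |T/K|$.

\begin{prop}\label{cells}
(i) If $U[C]$, $U$, $U[B]$ are consecutive vertices of a square or of a coset cell, then $B \cup C$ is sparse in $U$.

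(ii) If $U[C]$, $U$, $U[B]$ are consecutive vertices of a pentagon, then the next vertex is $U[B][C]$.

(iii) The weight of an edge is well defined. In a coset cell with $k$ short edges, each short edge has weight at least $k$.
\end{prop}

\begin{proof}
(i) The vertices of such a cell differ only in the choice of diagonals in one family of quadrilaterals with disjoint interiors. The diagonals of these quadrilaterals which belong to $U$ form a sparse set containing $B$ and $C$.

(ii) The sets $B$ and $C$ are the orbits of the two diagonals of $\Pi$ in $U$. From $U[B]$, flipping the new diagonals leads back to $U$. So the other neighbor of $U[B]$ on the cycle is obtained by flipping $C$.

(iii) If $K_0$ has finite index in $K$, then $|T/K| = |T/K_0| \, / \, |A/K_0|$, because $K$ acts freely on $T$. Any two choices of $K$ have a common subgroup of finite index, so $|T/K|$ does not depend on the choice. Flipping a $K$-invariant set does not change the number of $K$-orbits, so the weight is the same from both ends of the edge. For the same reason, each short edge of the coset cell defined by $K' \leq K$ has weight $|T/K'| = k\,|T/K| \geq k$.
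\end{proof}

Adjacency makes the set of arcs of $T_0$ into a connected $4$-regular graph, in which we measure distances. We call a subgroup $N \leq G$ {\it deep} if it is normal and of finite index in $G^*$, and every nontrivial element of $N$ moves every arc of $T_0$ a distance greater than $4$. Only finitely many elements of $G$ move a given arc a distance at most $4$. Since $G$ is transitive on $T_0$ and residually finite, every finite index subgroup of $G$ contains a deep one. A deep subgroup is admissible for $T_0$, and its orbits are sparse. From now on $N$ denotes a deep subgroup.

We have $\Gh = \varprojlim G^*/N$. This group acts on the compact, totally disconnected space
$$E = \varprojlim\, T_0/N .$$
A point $x \in E$ is a compatible choice of an $N$-orbit $x_N \subseteq T_0$ for each $N$. The stabilizer $V_e$ of an arc $e \in T_0$ in $G^*$ has order $4$, and it permutes the four sides of the quadrilateral of $e$ simply transitively.

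\begin{prop}\label{space}
(i) $\Gh$ acts transitively on $E$, and the stabilizer of the point defined by $e \in T_0$ is $V_e$. The natural map $T_0 \rightarrow E$ is injective with dense image.

(ii) Taking closures identifies the periodic subsets of $T_0$ with the clopen subsets of $E$.

(iii) If $\gamma \in \Gh$ fixes every periodic subset of some nonempty periodic set $D \subseteq T_0$, then $\gamma = 1$.
\end{prop}

\begin{proof}
(i) $G^*/N$ is transitive on $T_0/N$ for every $N$, so $\Gh$ is transitive on $E$ by compactness. The stabilizer of $Ne$ in $G^*/N$ is the image of $V_e$. Since $V_e$ is finite, the stabilizer in the limit is $V_e$. In particular, an element of $G$ which fixes the point defined by $e$ fixes $e$, and this gives injectivity. The image is dense because $T_0$ maps onto every $T_0/N$.

(ii) Both kinds of sets are the preimages of subsets of the finite sets $T_0/N$.

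(iii) Let $e \in D$. Then $\gamma$ fixes $Ne$ for all sufficiently small $N$, so $\gamma \in V_e$. Since $D$ is infinite, $\gamma$ likewise fixes an arc $e' \neq e$. The arc $e'$ lies in exactly one of the four closed half-planes cut off by the sides of the quadrilateral of $e$. As $V_e$ permutes these half-planes freely, $\gamma = 1$.
\end{proof}

We regard $T_0$ as a subset of $E$. By (ii), a homeomorphism $\varphi$ of $E$ acts on the periodic subsets of $T_0$, and we write $\varphi(D)$ for $\varphi(\overline{D}) \cap T_0$.

Now let $D$ be any periodic set of arcs and let $\gamma \in \Gh$. Choose $N$ preserving $D$, choose $g \in G^*$ with the same image as $\gamma$ in $G^*/N$, and put
$$\gamma D = gD .$$
The result does not depend on $g$, because $D$ is $N$-invariant, and it is unchanged if $N$ is replaced by a smaller deep subgroup. Since $N$ is normal, $gD$ is again $N$-invariant. So we obtain an action of $\Gh$ on periodic sets of arcs, which extends its action on periodic subsets of $T_0$.

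\begin{theorem}\label{action}
This action defines faithful actions of $\Gh$ on $\X$ and on $\A$. The action of $\Gamma^*$ on $\X$ is faithful, and $\Gamma^* \cap \Gh = G^*$ in $\Aut(\X)$.
\end{theorem}

\begin{proof}
Finitely many periodic sets are invariant under a common $N$, and on all of them $\gamma$ agrees with a single element of $G^*$. Hence $\gamma$ preserves inclusions, tessellations, edges and $2$-cells, and so does $\gamma^{-1}$.

Suppose that $\gamma$ fixes every tessellation. For each periodic subset $D$ of an orbit $Ne$ we have $T_0[D] = \gamma(T_0[D]) = T_0[\gamma D]$, so $\gamma D = D$. By Proposition \ref{space}(iii), $\gamma = 1$. The remaining assertions follow, since $\Gh$ fixes $T_0$ and the stabilizer of $T_0$ in $\Gamma^*$ is $G^*$.
\end{proof}

\begin{rem}\label{translations}
A tessellation $T$ defines the geodesic lamination of $S$ which consists of the points $[z,t]$ such that $z$ lies on an arc of $t^{-1}T$. For $\gamma \in \widehat{G}$, the homeomorphism $[z,t] \mapsto [z,\gamma t]$ of $S$ carries the lamination of $T$ to the lamination of $\gamma T$. It moves the baseleaf unless $\gamma \in G$. Since $\Gh = G^*\widehat{G}$, Theorem \ref{main1} says that $\Aut(\X)$ is generated by $\Gamma^*$ and these translations.
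\end{rem}

\section{Tessellations}

We first characterize the elements of $\Gh$ among the homeomorphisms of $E$. We then show that an automorphism of $\X$ fixing $T_0$ induces a homeomorphism of $E$ which meets this characterization.

Call two points $x, y \in E$ {\it adjacent} if, for every $N$, some arc of $x_N$ is adjacent to some arc of $y_N$. This relation is invariant under $\Gh$.

\begin{prop}\label{leaf}
The points of $E$ adjacent to an arc $e \in T_0$ are the four sides of the quadrilateral of $e$. Hence $T_0$ is a connected component of the adjacency graph of $E$, and no point of $E$ is adjacent to itself.
\end{prop}

\begin{proof}
The four sides are clearly adjacent to $e$. Let $y$ be adjacent to $e$. After translating by an element of $N$, we see that $y_N$ contains one of the four sides. These nonempty sets of sides decrease with $N$, so one side lies in every $y_N$, and $y$ is that side. The last assertion follows from the transitivity of $\Gh$.
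\end{proof}

We consider two conditions on a homeomorphism $\varphi$ of $E$.

\medskip
(S) If $B$ and $C$ are distinct orbits of a deep subgroup and $B \cup C$ is sparse in $T_0$, then $\varphi(B) \cup \varphi(C)$ is sparse in $T_0$.

\smallskip
(Q) If $e \in T_0$ and $a$, $c$ are opposite sides of its quadrilateral, then there is a deep $N$ such that $\varphi(Ne)$ is sparse in $T_0$ and $\varphi(Na) \cup \varphi(Nc)$ is sparse in $T_0[\varphi(Ne)]$.
\medskip

The next proposition supplies the configurations to which these conditions refer.

\begin{prop}\label{deep}
Let $e \in T_0$, let $a$ and $c$ be opposite sides of its quadrilateral, and let $N$ be deep. Then $Ne$, $Na$ and $Nc$ are distinct, and $Na \cup Nc$ is sparse in $T_0[Ne]$. Moreover,
$$T_0[Na],\quad T_0,\quad T_0[Ne],\quad T_0[Ne][Na]$$
are consecutive vertices of a pentagon.
\end{prop}

\begin{proof}
The three arcs are within distance $2$ of each other, so their orbits are distinct. Two arcs of $T_0$ which are sides of one triangle of $T_0[Ne]$ are at distance at most $2$ in $T_0$. So they do not lie in the same $N$-orbit. Suppose that they are $ga$ and $g'c$, with $g, g' \in N$. Then $ga$ and $g'a$ are at distance at most $4$, so $g = g'$. But $ga$ and $gc$ have no common end, so they are not sides of one triangle. This proves that $Na \cup Nc$ is sparse in $T_0[Ne]$.

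The three triangles containing $e$ or $a$ form an ideal pentagon. Any two of their sides are at distance at most $3$. Hence the $N$-translates of this pentagon have disjoint interiors, and the last assertion follows.
\end{proof}

\begin{prop}\label{adjacency}
If $\varphi$ and $\varphi^{-1}$ satisfy (S), then $\varphi$ is an automorphism of the adjacency graph of $E$.
\end{prop}

\begin{proof}
Let $x$ and $y$ be distinct points which are not adjacent. For a sufficiently small $N$, the orbits $x_N$ and $y_N$ are distinct and no arc of one is adjacent to an arc of the other. Each orbit is sparse, so their union is sparse. By (S), $\varphi(x_N) \cup \varphi(y_N)$ is sparse. Choose a deep $N'$ which preserves both $\varphi(x_N)$ and $\varphi(y_N)$. Then $(\varphi x)_{N'} \subseteq \varphi(x_N)$ and $(\varphi y)_{N'} \subseteq \varphi(y_N)$. So $\varphi x$ and $\varphi y$ are not adjacent. The same argument applies to $\varphi^{-1}$.
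\end{proof}

\begin{prop}\label{gluing}
Let $\varphi$ be a homeomorphism of $E$ which is an automorphism of the adjacency graph and satisfies (Q). Then $\varphi$ is given by an element of $\Gh$.
\end{prop}

\begin{proof}
The hypotheses still hold if $\varphi$ is replaced by $\gamma\varphi$ with $\gamma \in \Gh$. By transitivity we may assume that $\varphi$ fixes an arc $e_0 \in T_0$. By Proposition \ref{leaf}, $\varphi(T_0) = T_0$. In particular, $\varphi(D)$ is now the ordinary image of $D$ for every periodic $D \subseteq T_0$. The dual graph of $T_0$ is a tree, so three pairwise adjacent arcs are the sides of a triangle. Therefore $\varphi$ permutes the triangles of $T_0$.

Let $a$ and $c$ be opposite sides of the quadrilateral of an arc $e$. Then $\varphi a$ and $\varphi c$ are sides of the quadrilateral of $\varphi e$, and they lie in different triangles. If they were not opposite, they would be sides of one triangle after $\varphi e$ is flipped, contrary to (Q). So $\varphi$ takes opposite sides to opposite sides.

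After composing with an element of $V_{e_0}$, we may assume that $\varphi$ also fixes an arc adjacent to $e_0$. It then fixes all three sides of a triangle. Suppose that $\varphi$ fixes the sides of a triangle $\Delta$, and let $\Delta'$ be the other triangle containing a side $e$ of $\Delta$. Each of the two remaining sides of $\Delta'$ is opposite to a side of $\Delta$ in the quadrilateral of $e$. So $\varphi$ fixes the sides of $\Delta'$. By induction $\varphi$ is the identity on $T_0$, and by density it is the identity on $E$.
\end{proof}

We now turn to automorphisms of $\X$. Weights need not be preserved a priori. The point of the next proof is that a fixed edge is short only in coset cells of bounded size, whereas it is long in arbitrarily large ones.

\begin{prop}\label{interval}
Let $\lambda \in \Aut(\X)$, and let $\varepsilon$ be an edge joining $T$ to $T[A]$. Write $\lambda(T) = U$ and $\lambda(T[A]) = U[A']$. Then there is an isomorphism $f$ from the Boolean algebra of periodic subsets of $A$ to that of $A'$ such that
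$$\lambda(T[D]) = U[f(D)] \qquad \text{for every periodic } D \subseteq A.$$
\end{prop}

\begin{proof}
Let $A$ be an orbit of the admissible group $K$, and let $D_1 \subseteq D_2$ be periodic subsets of $A$. Choose a subgroup $K' \leq K$ which preserves $D_1$ and $D_2$ and has finite index
$$k > \max\{4,\ w(\lambda\varepsilon)\}.$$
Order the $K'$-orbits in $A$ so that those in $D_1$ come first and those in $D_2 \setminus D_1$ come next. The resulting coset cell has long edge $\varepsilon$. Its path of short edges starts at $T$ and passes through $T[D_1]$ and $T[D_2]$, in this order.

The image of this cell has $k+1 \geq 6$ sides, so it is a coset cell with $k$ short edges. By Proposition \ref{cells}(iii) and the choice of $k$, the edge $\lambda\varepsilon$ is not short in it. So $\lambda\varepsilon$ is its long edge. Its path of short edges, read from $U$ to $U[A']$, is therefore obtained by flipping an increasing sequence of periodic subsets of $A'$. It follows that $\lambda(T[D_i]) = U[D_i']$ for periodic sets $D_1' \subseteq D_2' \subseteq A'$.

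Thus $f(D) = U \setminus \lambda(T[D])$ satisfies the displayed identity and preserves inclusion. The same construction for $\lambda^{-1}$ and the edge $\lambda\varepsilon$ gives an inverse of $f$ which preserves inclusion. An order isomorphism between Boolean algebras is a Boolean isomorphism.
\end{proof}

We call a periodic set $D \subseteq T$ {\it small in} $T$ if it is contained in a sparse orbit of a group admissible for $T$. The empty set is small.

\begin{prop}\label{homeo}
Let $\lambda \in \Aut(\X)$ fix $T_0$. There is a homeomorphism $\varphi$ of $E$ such that $\lambda(T_0[D]) = T_0[\varphi(D)]$ for every small $D \subseteq T_0$. The homeomorphism associated to $\lambda^{-1}$ is $\varphi^{-1}$.
\end{prop}

\begin{proof}
For small $D$ put $f(D) = T_0 \setminus \lambda(T_0[D])$. Let $A$ be a sparse orbit of an admissible group. By Propositions \ref{interval} and \ref{space}(ii), $f$ is an isomorphism between the algebras of clopen subsets of $\overline{A}$ and $\overline{f(A)}$. By Stone duality it is induced by a unique homeomorphism $\varphi_A : \overline{A} \rightarrow \overline{f(A)}$.

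Let $B$ be another such orbit. On $\overline{A} \cap \overline{B} = \overline{A \cap B}$, both $\varphi_A$ and $\varphi_B$ are dual to the restriction of $f$ to the periodic subsets of $A \cap B$. So they agree there. The open sets $\overline{A}$ cover $E$, since the orbits of a deep subgroup are among the sets $A$. Hence the maps $\varphi_A$ combine to a continuous map $\varphi : E \rightarrow E$. The map constructed from $\lambda^{-1}$ equals $\varphi_A^{-1}$ on $\overline{f(A)}$, and by symmetry it is a two-sided inverse of $\varphi$.
\end{proof}

\begin{prop}\label{local}
Let $\lambda \in \Aut(\X)$ fix $T_0$. Then there is $\gamma \in \Gh$ such that $\lambda(T_0[D]) = T_0[\gamma D]$ for every small $D \subseteq T_0$.
\end{prop}

\begin{proof}
Let $\varphi$ be the homeomorphism of Proposition \ref{homeo}. We check the hypotheses of Proposition \ref{gluing}.

Let $B$ and $C$ be as in (S). Then $T_0[C]$, $T_0$, $T_0[B]$ are consecutive vertices of a square. Its image has four sides, so it is a square or a coset cell. The image has consecutive vertices $T_0[\varphi(C)]$, $T_0$, $T_0[\varphi(B)]$. By Proposition \ref{cells}(i), $\varphi$ satisfies (S). So does $\varphi^{-1}$. By Proposition \ref{adjacency}, $\varphi$ is an automorphism of the adjacency graph.

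Let $e$, $a$, $c$ be as in (Q), and let $N$ be deep. Put $T = T_0[Ne]$ and $U = \lambda(T) = T_0[\varphi(Ne)]$. The image of the pentagon of Proposition \ref{deep} has five sides, and it has consecutive vertices
$$T_0[\varphi(Na)],\quad T_0,\quad U,\quad \lambda(T[Na]).$$
The points $\varphi a$ and $\varphi e$ are adjacent, so $\varphi(Na) \cup \varphi(Ne)$ is not sparse. By Proposition \ref{cells}(i), the image is not a coset cell. Hence it is a pentagon, and Proposition \ref{cells}(ii) gives
$$\lambda(T[Na]) = U[\varphi(Na)].$$
In the same way, $\lambda(T[Nc]) = U[\varphi(Nc)]$. By Proposition \ref{deep}, $T[Na]$, $T$, $T[Nc]$ are consecutive vertices of a square. Applying Proposition \ref{cells}(i) to its image, we find that $\varphi(Na) \cup \varphi(Nc)$ is sparse in $U$. So $\varphi$ satisfies (Q), and Proposition \ref{gluing} applies.
\end{proof}

To pass from one vertex to the whole complex, we need the following result.

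\begin{theorem}[Bonnot-Penner-\v{S}ari\'c \cite{BPS}]\label{connected}
The complex $\X$ is connected.
\end{theorem}

\begin{rem}
Any two tessellations are lifts of ideal triangulations of one surface $\HH/K$, and a flip on this surface lifts to an edge of $\X$. So Theorem \ref{connected} is a consequence of the fact that any two ideal triangulations of a punctured surface of finite type are related by finitely many flips; see Hatcher \cite{H} or Mosher \cite{M}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main1}]
Say that an automorphism $\psi$ of $\X$ is {\it trivial at} $T$ if it fixes $T[D]$ for every small $D \subseteq T$. We claim that $\psi$ is then trivial at every neighbor $T' = T[A]$ of $T$.

The set $A' = T' \setminus T$ is a sparse orbit of a group admissible for $T'$. Every tessellation $T'[D']$ with $D' \subseteq A'$ periodic has the form $T[D]$ with $D \subseteq A$ periodic, so it is fixed by $\psi$. Choose $h \in \Gamma$ with $hT' = T_0$. Then $h\psi h^{-1}$ fixes $T_0$, and it fixes $T_0[D]$ for every periodic $D \subseteq hA'$. The element of $\Gh$ which Proposition \ref{local} assigns to $h\psi h^{-1}$ therefore fixes every periodic subset of $hA'$. It is the identity, by Proposition \ref{space}(iii). So $h\psi h^{-1}$ is trivial at $T_0$, and $\psi$ is trivial at $T'$. This proves the claim. By Theorem \ref{connected}, an automorphism which is trivial at one vertex is the identity.

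Let $\lambda$ fix $T_0$, and let $\gamma$ be given by Proposition \ref{local}. Then $\gamma^{-1}\lambda$ is trivial at $T_0$, so $\lambda = \gamma$. Together with Theorem \ref{action}, this identifies the stabilizer of $T_0$ with $\Gh$. For an arbitrary automorphism $\lambda$, choose $h \in \Gamma$ with $hT_0 = \lambda(T_0)$. Then $h^{-1}\lambda \in \Gh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The stabilizer of $T_0$ is open in $\Aut(\X)$. Every tessellation has an open stabilizer in $\Gh$, so the bijection from the compact group $\Gh$ onto the stabilizer of $T_0$ is continuous, and hence a homeomorphism. As $\Gh$ is an infinite profinite group, $\Aut(\X)$ is uncountable, totally disconnected and locally compact. On any finite set of vertices, $h\gamma$ agrees with $hg$ for some $g \in G^*$. Thus $\Gamma^*$, which embeds by Theorem \ref{action}, is dense.
\end{proof}

The group $\Gamma^*$ can be recovered by remembering individual arcs. For an arc $a$, let $\X_a$ be the set of tessellations which contain $a$.

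\begin{cor}
Fix $e \in T_0$. An automorphism $\lambda$ of $\X$ belongs to $\Gamma^*$ if and only if $\lambda(\X_e) = \X_a$ for some arc $a$.
\end{cor}

\begin{proof}
The condition is clearly necessary. Suppose that it holds, and write $\lambda = h\gamma$. Then $\gamma(\X_e) = \X_b$, where $b = h^{-1}a$. Since $\gamma$ fixes $T_0$, we have $b \in T_0$. For every $N$, the tessellation $T_0[Ne]$ is not in $\X_e$, so $T_0[\gamma(Ne)]$ is not in $\X_b$. That is, $b \in \gamma(Ne)$. Hence $\gamma e = b$ in $E$. Choose $g \in G$ with $ge = b$. By Proposition \ref{space}(i), $\gamma \in gV_e \subseteq G^*$.
\end{proof}

It remains to treat $\A$. A periodic set of disjoint arcs projects to a system of disjoint simple arcs on some $\HH/K$, and this system extends to an ideal triangulation. So every element of $\A$ is contained in a tessellation, and the maximal elements of $\A$ are the tessellations.

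\begin{prop}\label{poset}
Let $\lambda \in \Aut(\A)$, let $T$ be a tessellation, and let $D$ be sparse in $T$. Then $\lambda(D)$ is sparse in $\lambda(T)$, and $\lambda(T[D]) = \lambda(T)[\lambda(D)]$.
\end{prop}

\begin{proof}
The map $\lambda$ preserves tessellations and intersections, and it restricts to a Boolean isomorphism from the periodic subsets of $T$ to those of $\lambda(T)$. So it is enough to describe sparseness and flips in these terms.

For a periodic $D \subseteq T$, consider the map $U \mapsto U \cap T$ on the set of tessellations $U$ containing $T \setminus D$. If $D$ is sparse, each such $U$ equals $T[T \setminus U]$. So the map is injective, and $T[D]$ is the only tessellation whose intersection with $T$ is $T \setminus D$.

If $D$ is not sparse, it contains adjacent arcs $b$ and $c$. By Proposition \ref{deep}, transported to $T$ by an element of $\Gamma$, there is an admissible $K$ which preserves $D$ and defines a pentagon with diagonals $b$ and $c$. Two of its five vertices contain neither $b$ nor $c$. Both of them meet $T$ in $T \setminus (Kb \cup Kc)$, so the map is not injective.
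\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\lambda \in \Aut(\A)$ fix $T_0$. By Stone duality, its restriction to the periodic subsets of $T_0$ is induced by a homeomorphism $\varphi$ of $E$. By Proposition \ref{poset}, $\varphi$ and $\varphi^{-1}$ satisfy (S). By Propositions \ref{deep} and \ref{poset}, $\varphi$ satisfies (Q). So Propositions \ref{adjacency} and \ref{gluing} show that $\lambda$ agrees with some $\gamma \in \Gh$ on all periodic subsets of $T_0$.

Suppose that $\psi \in \Aut(\A)$ fixes every periodic subset of a tessellation $T$, and let $T' = T[A]$ be a neighbor of $T$ in $\X$. By Proposition \ref{poset}, $\psi$ fixes $T'$. It also fixes every periodic subset of the nonempty set $T \cap T'$. Conjugate by an element of $\Gamma$ taking $T'$ to $T_0$, and apply the previous paragraph and Proposition \ref{space}(iii). We find that $\psi$ fixes every periodic subset of $T'$. By Theorem \ref{connected}, $\psi$ is the identity.

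Taking $\psi = \gamma^{-1}\lambda$ gives $\lambda = \gamma$. By the transitivity of $\Gamma$, the automorphisms of $\A$ are exactly the maps $h\gamma$ with $h \in \Gamma$ and $\gamma \in \Gh$. Their restrictions to tessellations are exactly the automorphisms of $\X$, by Theorem \ref{main1}. An element of the kernel of the restriction fixes $T_0$, so it lies in $\Gh$. It is then trivial, by Theorem \ref{action}.
\end{proof}

\end{document}
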